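\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lone}[1]{\vert\hspace{-.5mm}\vert\hspace{-.5mm}\vert #1\vert\hspace{-.5mm}\vert\hspace{-.5mm}\vert_1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[The Sidon constant and the Bohr radius]{A uniform bound for the Sidon constant and the second term of the Bohr radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S(m,n)$ be the Sidon constant of the monomials of degree $m$ in $n$ complex variables. We prove that $S(m,n)\le C\sqrt{n^{m-1}/(m-1)!}$ for $n\ge m^{4+\eps}$, with $C$ depending only on $\eps$. The best earlier estimate had a power of $m$ in place of $C$. A lower bound shows that at most a factor $m^{1/4}$ is lost. For the majorant series of a bounded polynomial our upper and lower estimates agree, and it follows that the Bohr radius $K_n$ of the polydisc satisfies $nK_n^2=\log n-\log\log n+O(1)$.
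\end{abstract}

\maketitle

\section{Introduction}

Our aim is to estimate the Sidon constant for homogeneous polynomials with no extra factor depending on the degree, once the number of variables exceeds a fixed power of the degree. The same method, together with a new example, gives the second term in the asymptotics of the Bohr radius of the polydisc $\D^n$.

For a polynomial $f(z)=\sum c_\alpha z^\alpha$ in $n$ variables, we write
\[
\|f\|_\infty=\sup_{\D^n}|f|,\qquad \lone{f}=\sum_\alpha|c_\alpha|,
\]
and we let $f_m$ denote its $m$-homogeneous part. The Sidon constant $S(m,n)$ is the maximum of $\lone{P}$ over all $m$-homogeneous $P$ with $\|P\|_\infty\le1$.

\begin{theorem}\label{sidon}
For every $\eps>0$ there are positive constants $c$ and $C$, depending only on $\eps$, such that for all $m\ge2$,
\begin{align}
S(m,n)&\le C\sqrt{\frac{n^{m-1}}{(m-1)!}}&&\text{if } n\ge m^{4+\eps},\label{upper}\\
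S(m,n)&\ge c\,m^{-1/4}\sqrt{\frac{n^{m-1}}{(m-1)!}}&&\text{if } n\ge m^{3+\eps},\label{lower}\\
S(m,n)&\le C\,m^{1/2+\eps}\sqrt{\frac{n^{m-1}}{(m-1)!}}&&\text{if } n>m^2.\label{middle}
\end{align}
\end{theorem}

The main assertion is \eqref{upper}. Ortega-Cerd\`a, Ouna\"{\i}es, and Seip \cite{OOS} proved it for $n>m^2$ with $C^m$ in place of $C$. Later progress came through the Bohnenblust--Hille inequality \cite{BH}, according to which the $\ell^{2m/(m+1)}$ norm of the coefficients of an $m$-homogeneous $P$ is at most $B_m\|P\|_\infty$, with $B_m$ independent of $n$. The bound $B_m\le C^m$ of \cite{DFOOS} was made subexponential by Bayart, Pellegrino, and Seoane-Sep\'ulveda \cite{BPS}, and polynomial by Pellegrino and Teixeira \cite{PT}. The latter authors obtain, without optimizing the exponent $5$,
\[
c\,m^{-1/2}\sqrt{\frac{n^{m-1}}{(m-1)!}}\le S(m,n)\le C\,m^{5}\sqrt{\frac{n^{m-1}}{(m-1)!}}\qquad(n\ge m^2).
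\]
An estimate like \eqref{upper} is known when $\|P\|_\infty$ is replaced by the larger Schur--Agler norm; see Knese \cite{Knese} and \cite[Lemma 3.5]{AMP}.

Let $N_m=\binom{n+m-1}{m}$ be the number of monomials of degree $m$. The Cauchy--Schwarz inequality gives $S(m,n)\le\sqrt{N_m}$, which for $n>m^2$ is \eqref{upper} with an extra factor $\sqrt{n/m}$. Thus, for small $\eps$, the range in \eqref{upper} contains the range in which the earlier upper bounds just quoted improve the order of this trivial one. Theorem~\ref{sidon} does not, however, determine the exact order of $S(m,n)$. A factor $m^{1/4}$ separates \eqref{upper} from \eqref{lower}, and we do not know whether \eqref{upper} holds for all $n>m^2$.

No such gap occurs for the Bohr radius $K_n$, the largest $r$ such that $\sum|c_\alpha|r^{|\alpha|}\le\|f\|_\infty$ for every polynomial $f$ in $n$ variables. This quantity was introduced by Boas and Khavinson \cite{BK}. Its order $\sqrt{(\log n)/n}$ was found in \cite{OOS,DFOOS}, the relation $nK_n^2\sim\log n$ in \cite{BPS}, and the refinement $nK_n^2=\log n+O(\log\log n)$ in \cite{PT}. We identify the second term.

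\begin{theorem}\label{bohr}
As $n\to\infty$,
\[
K_n=\sqrt{\frac{\log n-\log\log n+O(1)}{n}}.
\]
\end{theorem}

The proof of \eqref{upper} uses the Bohnenblust--Hille inequality in only one fixed degree. Its main step is Lemma~\ref{key}, which improves the Cauchy--Schwarz inequality by replacing the $L^2$ norm with an $L^p$ norm, $p<2$. Hypercontractivity does this at a cost exponential in the degree. We pay only a constant factor and a very small multiple of the supremum norm.

\section{Preliminaries on $L^p$ norms of polynomials}

Unless another measure is indicated, integrals and norms $\|\cdot\|_p$ refer to normalized Haar measure on a torus. Throughout Sections 2 and 3 we assume that $1\le p<2$ and $d\ge1$. We will often use that
\begin{equation}\label{count}
N_{l-1}\le\frac ln\,N_l\qquad\text{and}\qquad N_l\le e^{l^2/(2n)}\,\frac{n^l}{l!}.
\end{equation}

Put $D_jg=g-g|_{z_j=0}$, and $D_A=\prod_{j\in A}D_j$ for $A\subset\{1,\dots,n\}$. These operators do not increase the degree, and $\|D_Ag\|_\infty\le2^{|A|}\|g\|_\infty$.

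\begin{lemma}\label{diff}
If $g$ is a polynomial of degree at most $d$, then for every integer $a\ge0$,
\[
\sum_{|A|=a}\|D_Ag\|_p^p\le\bigl(n(2d/n)^{p/2}\bigr)^a\|g\|_p^p.
\]
\end{lemma}

\begin{proof}
We may assume that $g\ne0$. Let $\mu_j$ be the product of normalized area measure on $\D$ in the variable $z_j$ and Haar measure in the other variables. The $L^p$ norm $M(t)$ of $\partial_jg(z_1,\dots,tz_j,\dots,z_n)$ increases with $t$, so
\[
\|D_jg\|_p\le\int_0^1M(t)\,dt\le\int_0^1M(t)\,2t\,dt\le\|\partial_jg\|_{L^p(\mu_j)}.
\]
We also have $\|g\|_{L^p(\mu_j)}\le\|g\|_p$. H\"older's inequality and the Hardy--Stein identity (Green's formula for $|g|^p$ in the variable $z_j$) therefore give
\[
\|D_jg\|_p^2\le\|g\|_p^{2-p}\int|g|^{p-2}|\partial_jg|^2\,d\mu_j
=\frac2p\,\|g\|_p^{2-p}\int|g|^{p-2}\operatorname{Re}(\bar g\,z_j\partial_jg).
\]
By Bernstein's inequality in $L^p$, applied on each circle $\{\zeta z:\zeta\in\T\}$, we have $\|\sum_jz_j\partial_jg\|_p\le d\|g\|_p$. Hence $\sum_j\|D_jg\|_p^2\le2d\|g\|_p^2$. H\"older's inequality now gives the case $a=1$, and the general case follows by iteration.
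\end{proof}

Fix $1<b<2$ and $0<\delta<1$. We call a function $\Phi$ on $\T^n$ a \emph{regular density} if
\[
\Phi(z)=\prod_{j=1}^n\bigl(1+v_j(z_1,\dots,z_j)\bigr),
\]
where each $v_j$ is a real Borel function with $|v_j|\le\delta$ whose integral in $z_j$ is zero. Then $\int\Phi=1$, and so $\int\Phi^{b/2}\le1$. We define the norm
\[
U(g)=\sup_\Phi\Bigl(\int|g|^p\,\Phi^{b/2}\Bigr)^{1/p},
\]
the supremum being taken over all regular densities. Clearly $\|g\|_p\le U(g)\le\|g\|_\infty$.

The next lemma says that $U(g)$ is essentially $\|g\|_p$ when $d\delta$ is small. Its proof combines a triangular (Knothe) change of variables with extrapolation in one variable, an idea used by Bourgain \cite{Bou} for polynomials on convex bodies.

\begin{lemma}\label{remez}
There are positive constants $\delta_0$ and $C_0$, depending only on $b$, such that if $\delta\le\delta_0$ and $g$ has degree at most $d$, then for every integer $\nu\ge1$,
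\[
U(g)\le C_0^\nu\|g\|_p+2(\pi d\delta)^\nu\|g\|_\infty.
\]
\end{lemma}

\begin{proof}
Put $s=b/2$ and $G_t(v)=(1+v)^2(1+tv)^{-2/s}$. Since $G_s(v)=1-(1-s)v^2+O(v^3)$, we can choose $\delta_0\in(0,1-s)$ so that the following holds for $s\le t\le s+\delta_0$: on the interval $|v|\le\delta_0$ we have $|G_t'(v)|\le1/2$, and $(1+tv)G_t(v)$ is concave.

We identify $\T^n$ with $[0,2\pi)^n$ and regard $g$ as a periodic function of the angles $\theta_j$. Given a regular density $\Phi$, set
\[
\omega_j(\theta)=\int_0^{\theta_j}v_j(\theta_1,\dots,\theta_{j-1},x)\,dx,
\]
so that $|\omega_j|\le\pi\delta$. We claim that
\begin{equation}\label{shift}
\int|g(\theta+t\omega(\theta))|^p\,\Phi(\theta)^s\le\bigl(\|g\|_p\,U(g)\bigr)^{p/2}\qquad(s\le t\le s+\delta_0).
\end{equation}

Let $y=\theta+t\omega(\theta)$. For fixed $\theta_1,\dots,\theta_{j-1}$, the map $\theta_j\mapsto y_j$ is an increasing bijection of $[0,2\pi)$ with $dy_j=(1+tv_j)\,d\theta_j$. We may thus view $v_j$ as a function of $y_1,\dots,y_j$. Changing one variable at a time, we find that the left-hand side of \eqref{shift} equals $\int|g(y)|^p\prod_jG_t(v_j)^{s/2}$.

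The mean $\gamma_j$ of $G_t(v_j)$ in $y_j$ equals the mean of $(1+tv_j)G_t(v_j)$ in $\theta_j$. By Jensen's inequality, $\gamma_j\le1$. Moreover $|G_t(v_j)-1|\le\delta/2$, so $|G_t(v_j)-\gamma_j|\le\delta$. Hence $\Psi=\prod_j(1+G_t(v_j)-\gamma_j)$ is a regular density in $y$, and it dominates $\prod_jG_t(v_j)$. The Cauchy--Schwarz inequality, applied to $\int|g|^p\Psi^{s/2}$, now proves \eqref{shift}.

For fixed $\theta$, the function $h(t)=g(\theta+t\omega(\theta))$ is an exponential sum with frequencies in $[-\pi d\delta,\pi d\delta]$, and $|h|\le\|g\|_\infty$ on the real line. By Bernstein's inequality, $|h^{(\nu)}|\le(\pi d\delta)^\nu\|g\|_\infty$. Lagrange interpolation at the points $t_i=s+i\delta_0/\nu\in(0,1)$, $1\le i\le\nu$, gives
\[
|h(0)|\le\sum_{i=1}^\nu\lambda_i|h(t_i)|+(\pi d\delta)^\nu\|g\|_\infty,\qquad
\lambda_i=\frac{(\nu/\delta_0)^{\nu-1}}{(i-1)!\,(\nu-i)!}.
\]
Here $\sum\lambda_i\le(2e/\delta_0)^\nu$. We take $L^p$ norms with the weight $\Phi^s$, use \eqref{shift}, and take the supremum over $\Phi$. This yields
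\[
U(g)\le(2e/\delta_0)^\nu\sqrt{\|g\|_p\,U(g)}+(\pi d\delta)^\nu\|g\|_\infty,
\]
and the lemma follows with $C_0=(2e/\delta_0)^2$.
\end{proof}

\section{Multiplication by a polynomial with flat coefficients}

If $\|Q\|_2=1$, then $|Q|^2$ is a probability density, but it need not be regular. The next lemma accounts for the variables at which regularity fails. In form it resembles the global hypercontractive inequality of Keevash, Lifshitz, Long, and Minzer \cite{KLLM}. Put
\[
E_jQ(z)=Q(z_1,\dots,2z_j,\dots,z_n)-Q|_{z_j=0},\qquad E_A=\prod_{j\in A}E_j.
\]

\begin{lemma}\label{tensor}
There is a constant $C_1$, depending only on $b$, such that for all polynomials $g$ and $Q$,
\[
\int|g|^p|Q|^b\le\sum_A K^{|A|}\,U(D_Ag)^p\,\|E_AQ\|_2^b,\qquad\text{where }K=C_1\delta^{2-p-b}.
\]
\end{lemma}

\begin{proof}
For fixed $z_1,\dots,z_j$, let $U_j(g)$ and $V_j(Q)$ be the norms $U(g)$ and $\|Q\|_2$ taken in the variables $z_{j+1},\dots,z_n$ only. In particular, $U_n(g)=|g|$ and $V_n(Q)=|Q|$. If $\phi$ is a regular density in the single variable $z_j$, then
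\begin{equation}\label{concat}
\int U_j(g)^p\,\phi^{b/2}\le U_{j-1}(g)^p,
\end{equation}
the integral being taken in $z_j$. Indeed, by uniform continuity of $g$, a nearly extremal density for $U_j(g)$ can be chosen piecewise constant in $z_j$, and its product with $\phi$ is regular.

We will prove that, for fixed $z_1,\dots,z_{j-1}$,
\begin{equation}\label{step}
\int U_j(g)^pV_j(Q)^b\le U_{j-1}(g)^pV_{j-1}(Q)^b+K\,U_{j-1}(D_jg)^pV_{j-1}(E_jQ)^b.
\end{equation}
The lemma follows on applying \eqref{step} for $j=n,n-1,\dots,1$.

By homogeneity we may assume that $V_{j-1}(Q)=1$. Write $q=V_j(Q)$ and $\sigma=V_{j-1}(E_jQ)$, and expand $Q=\sum_lz_j^lQ_l$. Then
\[
\int q^2=\sum_{l\ge0}\|Q_l\|_2^2=1,\qquad\sigma^2=\sum_{l\ge1}4^l\|Q_l\|_2^2.
\]
Both $q$ and $1$ differ from $\|Q_0\|_2$ by at most $\sum_{l\ge1}\|Q_l\|_2\le\sigma$. Therefore $y=|q-1|$ satisfies $y\le2\sigma$. If $\sigma\le\delta/6$, then $q^2$ is a regular density, and \eqref{step} follows from \eqref{concat}.

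Suppose that $\sigma>\delta/6$. Put $u=U_j(g)$ and $x=U_j(D_jg)$, and let $u_0$ be the value of $u$ at $z_j=0$. Then $|u-u_0|\le x$. There is a constant $c=c(b)\in(0,1)$ such that
\[
\tfrac b2q^2+1-\tfrac b2-q^b\ge c(q-1)^2\qquad(q\ge0),
\]
because the left-hand side is positive except for a double zero at $1$ and grows quadratically. Hence $1-\int q^b\ge c\int y^2$, and
\begin{equation}\label{excess}
\int u^pq^b\le\int u^p+\int\Bigl(|u^p-u_0^p|\,|q^b-1|-c\,u_0^py^2\Bigr).
\end{equation}
By the mean value theorem,
\[
|u^p-u_0^p|\,|q^b-1|\le8(u_0+x)^{p-1}x\max(y,y^b).
\]
Where $x\le(c/16)u_0\min(1,y)$, this is at most $c\,u_0^py^2$. Elsewhere we have $(u_0+x)\min(1,y)\le32x/c$, so it is at most a constant times $x^p\max(y^{2-p},y^b)$. Since $y\le2\sigma$, $\sigma>\delta/6$, and $2-p<b$, the last integrand in \eqref{excess} is everywhere at most $C_1\delta^{2-p-b}\sigma^bx^p$. Applying \eqref{concat} with $\phi=1$ to $\int u^p$ and $\int x^p$, we obtain \eqref{step}.
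\end{proof}

We now take for $Q$ a polynomial whose coefficients have constant modulus in each degree.

\begin{lemma}\label{key}
Let $\eps>0$ and $\kappa\ge2$. There is a constant $C=C(p,\eps,\kappa)$ such that if $n\ge d^{\,3+2/p+\eps}$, then every polynomial $g$ of degree at most $d$ in $n$ variables satisfies
\[
\Bigl(\sum_{l\le d}\frac{\lone{g_l}^2}{N_l}\Bigr)^{1/2}\le C\bigl(\|g\|_p+n^{-\kappa}\|g\|_\infty\bigr).
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $\|g\|_2$, so we may assume that $n$ is large. By duality, it equals $\int g\overline Q$ for some $Q=\sum_{|\alpha|\le d}q_\alpha z^\alpha$ with $\|Q\|_2=1$ and with $|q_\alpha|$ depending only on $|\alpha|$. By \eqref{count}, $\sum_{\alpha\ge\beta}|q_\alpha|^2\le(d/n)^{|\beta|}$ for every multi-index $\beta$. Summing over all $\beta$ with support $A$, we get
\[
\|E_AQ\|_2^2\le\sum_\beta(4d/n)^{|\beta|}\le(8d/n)^{|A|}.
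\]

Take $\delta=n^{-\tau}/d$, and put $w=K(8d/n)^{b/2}$ and $\Theta=w\,n(2d/n)^{p/2}$. Then
\[
w\le\Theta\le C\,d\,\bigl(d^{3/2}n^{\tau-1/2}\bigr)^{p+b-2}.
\]
The right-hand side increases with $d$. At $d=n^{1/(3+2/p+\eps)}$ it is a constant times a power of $n$, and the exponent is negative for $b=2$, $\tau=0$. We fix $b\in(p,2)$ and $\tau>0$ for which the exponent is still negative. Then $\Theta\to0$ as $n\to\infty$, uniformly in $d$.

Fix an integer $\nu_0>\kappa/\tau$, so that $(\pi d\delta)^{\nu_0}\le n^{-\kappa}$ for large $n$. In Lemma~\ref{tensor} we estimate $U(D_Ag)$ by Lemma~\ref{remez} with $\nu=\nu_0(|A|+1)$. We then use Lemma~\ref{diff}, the bound $w\le1$, and the fact that there are at most $n^a$ sets of size $a$. The result is
\[
\int|g|^p|Q|^b\le2\|g\|_p^p\sum_{a\ge0}C_0^{p\nu_0(a+1)}\Theta^a+8\|g\|_\infty^p\sum_{a\ge0}(4n)^an^{-\kappa p(a+1)}.
\]
For large $n$, each series is at most twice its first term. Since $|\int g\overline Q|\le\|gQ\|_p$ and $|Q|^p\le1+|Q|^b$, the lemma follows.
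\end{proof}

\section{Proof of Theorem~\ref{sidon}}

We treat the three estimates in turn. Recall that $\|f_m\|_\infty\le\|f\|_\infty$ for every polynomial $f$.

\begin{proof}[Proof of \eqref{upper}]
Fix an integer $k\ge\max(2,2/\eps)$ and put $p=2k/(k+1)$, so that $3+2/p\le4+\eps/2$. The finitely many degrees $m<k+2$ are covered by the theorem of \cite{OOS} quoted above. Let $m\ge k+2$, and let $P=\sum c_\alpha z^\alpha$ be $m$-homogeneous with $\|P\|_\infty\le1$. By \eqref{count}, it suffices to show that $\lone{P}\le C\sqrt{N_{m-1}}$.

At most $nN_{m-3}+n^2N_{m-4}\le2N_{m-1}$ monomials of degree $m$ are divisible by some $z_i^3$ or $z_i^2z_j^2$. By the Cauchy--Schwarz inequality, they contribute at most $\sqrt{2N_{m-1}}$ to $\lone{P}$. Let $\Sigma$ be the contribution of the remaining monomials. Each of these contains at least $m-2$ variables to the first power.

For $I\subset\{1,\dots,n\}$, write $P=\sum_\gamma z^\gamma P_\gamma$, where $\gamma$ is supported in $I$ and $P_\gamma$ depends only on the other variables. Then $\|P_\gamma\|_\infty\le1$. The Bohnenblust--Hille inequality of degree $k$, applied in the variables from $I$, gives $\sum_{|\gamma|=k}|P_\gamma|^p\le B_k^p$ on $\T^n$. This sum has at most $|I|^k$ terms, so integration and H\"older's inequality yield $\sum_{|\gamma|=k}\|P_\gamma\|_p\le B_k|I|^{(k-1)/2}$. By Lemma~\ref{key} with $\kappa=k$,
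\begin{equation}\label{section}
\sum_{|\gamma|=k}\lone{P_\gamma}\le C\sqrt{N_{m-k}}\,\bigl(|I|^{(k-1)/2}+1\bigr).
\end{equation}

Now let $I$ contain each index independently with probability $1/m$. A coefficient counted in $\Sigma$ appears on the left of \eqref{section} with probability at least
\[
\binom{m-2}{k}m^{-k}(1-1/m)^m\ge c(k)>0.
\]
Since $|I|$ is binomial with mean $n/m\ge1$, taking expectations and using \eqref{count} gives
\[
\Sigma\le C\sqrt{N_{m-k}}\,(n/m)^{(k-1)/2}\le C\sqrt{N_{m-1}}.\qedhere
\]
\end{proof}

For the lower bound we use the following theorem of Bombieri and Bourgain \cite{BB} on functions of one variable. For each $\eps>0$ and all $\rho<1$ close to $1$, there is a function $h(\zeta)=\sum_{l\ge0}h_l\zeta^l$ with $|h|\le1$ in $\D$ and
\begin{equation}\label{BoBo}
\sum_l|h_l|\rho^l\ge\frac1{\sqrt{1-\rho^2}}-C(\eps)\Bigl(\log\frac1{1-\rho}\Bigr)^{3/2+\eps}.
\end{equation}
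Our example is built from a chain of contractions, as are those in \cite{BH,PT}. Here the contraction is the triangular Toeplitz matrix of $h$, so that every monomial arises only once.

\begin{lemma}\label{example}
There is an absolute constant $C_2$ with the following property. Let $r>0$ be small, and put $\rho=\sqrt{1-r^2}$ and $\eta=C_2r\log^2(1/r)$. For every $n$ there is a polynomial $F$ in $n$ variables with $\|F\|_\infty\le1$ such that for $2\le m\le\min(n,1/\eta)$,
\[
r^m\lone{F_m}=r\rho^{m-n}\bigl(\beta_m+O(\sqrt\eta)\bigr),\qquad\beta_m=\binom nmr^{2m}\rho^{2(n-m)},
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $a_l=r\rho^l$, so that $\sum a_l^2=1$. By \eqref{BoBo} with $\eps=1/2$, we can choose $h$ with $1-\eta\le\sum|h_l|a_l\le1$. Since $\sum|h_l|^2\le1$, this implies $\sum(|h_l|-a_l)^2\le2\eta$.

Given $z\in\D^n$, set $x_0=1$ and define recursively
\[
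y_j=\sum_{i<j}h_{j-1-i}\,x_i\quad(1\le j\le n+1),\qquad x_j=z_jy_j\quad(1\le j\le n).
\]
Let $F(z)=y_{n+1}$. The $y_j$ are the first $n+1$ Taylor coefficients of $h(\zeta)\sum_{i=0}^nx_i\zeta^i$, whence
\[
\sum_{j=1}^{n+1}|y_j|^2\le\sum_{i=0}^n|x_i|^2\le1+\sum_{j=1}^n|y_j|^2.
\]
Thus $\|F\|_\infty\le1$. The polynomial $F$ is affine in each variable. For $i_1<\dots<i_m$, its coefficient of $z_{i_1}\cdots z_{i_m}$ is $h_{l_0}\cdots h_{l_m}$, where $l_j=i_{j+1}-i_j-1$, $i_0=0$, and $i_{m+1}=n+1$. Every sequence of nonnegative integers $l_0,\dots,l_m$ with sum $n-m$ occurs exactly once.

For $|\xi|\le\pi$, put
\[
H(\xi)=\sum_l|h_l|a_le^{il\xi},\qquad G(\xi)=\sum_la_l^2e^{il\xi}=\frac{r^2}{1-\rho^2e^{i\xi}}.
\]
The Fourier coefficients of $H^{m+1}$ and $G^{m+1}$ at $n-m$ are $r^{m+1}\rho^{n-m}\lone{F_m}$ and $r^2\beta_m$, respectively. It therefore suffices to show that
\begin{equation}\label{llt}
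\int_{-\pi}^\pi|H^{m+1}-G^{m+1}|\,d\xi\le Cr^2\sqrt\eta.
\end{equation}

Write $u=\min(1,|\xi|/r^2)$. The formula for $G$ gives $|G|\le1-cu^2$. Since $\sum l^2a_l^2\le2r^{-4}$, we also have
\[
|H-G|\le|H(0)-G(0)|+\sqrt{2\eta}\,\Bigl(\sum_la_l^2|e^{il\xi}-1|^2\Bigr)^{1/2}\le\eta+C\sqrt\eta\,u.
\]
Hence $\max(|G|,|H|)\le\exp(C\eta-cu^2/2)$. For $2\le m\le1/\eta$, it follows that
\[
|H^{m+1}-G^{m+1}|\le Cm\,(\eta+\sqrt\eta\,u)\,e^{-cmu^2/2}\,\bigl(|G|^2+|H|^2\bigr).
\]
As $|G|,|H|\le1$, the integral over $|\xi|\le r^2$ is at most $Cr^2(\eta\sqrt m+\sqrt\eta)\le2Cr^2\sqrt\eta$. Elsewhere $u=1$, and $\int(|G|^2+|H|^2)\,d\xi\le4\pi r^2$ by Parseval's identity. This proves \eqref{llt}.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Since $S(m,n)\ge1$, we may assume that $n$ is large. Take $r^2=m/n$ in Lemma~\ref{example}. Stirling's formula gives $\beta_m\ge c/\sqrt m$. On the other hand, $m\eta\le C_2(m^3/n)^{1/2}\log^2n$, which tends to $0$ uniformly in our range. The error term is thus at most $\beta_m/2$, and
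\[
S(m,n)\ge\lone{F_m}\ge\frac12r^{1-m}\rho^{m-n}\beta_m=\frac12\binom{n-1}{m-1}^{1/2}\beta_m^{1/2}.
\]
Finally, $\binom{n-1}{m-1}\ge\frac12n^{m-1}/(m-1)!$ when $n>m^2$.
\end{proof}

It remains to prove \eqref{middle}, and by \eqref{upper} we may assume that $m^2<n<m^5$. This part uses known tools: the combination of Blei's inequality with hypercontractivity from \cite{BPS}, and random partitions of the variables as in \cite{PT,BNPR}. We need Weissler's inequality \cite{Wei}, in the following form, which is obtained from the one-variable case by Minkowski's inequality:
\begin{equation}\label{weissler}
\sum_\gamma(q/2)^{|\gamma|}|a_\gamma|^2\le\Bigl\|\sum_\gamma a_\gamma z^\gamma\Bigr\|_q^2\qquad(1\le q\le2).
\end{equation}

For real $d\ge1$, let $\Gamma_d$ be the set of multi-indices with $|\alpha|\le d$ and $\max\alpha_j\le2$. For $0<t\le1/(2d)$ and $1/q=1/2+t$, let $B(d,t)$ be the least constant such that
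\[
\Bigl(\sum_{\alpha\in\Gamma_d}|c_\alpha|^q\Bigr)^{1/q}\le B(d,t)\|f\|_\infty
\]
for all polynomials $f=\sum c_\alpha z^\alpha$, of any degree and in any number of variables. By the Bohnenblust--Hille inequality, $B(d,t)\le1+\sum_{1\le l\le d}B_l$.

\begin{lemma}\label{reduce}
Let $L\ge2$ be an integer, $\theta=1-1/L$, $d\ge64$, and $d'=\theta d+d^{2/3}$. If $0<t\le1/(2d')$, then
\[
B(d,\theta t)\le\exp\Bigl(\frac1{2(L-1)}+5d^{-1/3}\Bigr)B(d',t).
\]
\end{lemma}

\begin{proof}
Let $\|f\|_\infty\le1$, $1/q=1/2+t$, and $1/\tilde q=1/2+\theta t$. Distribute the variables independently and uniformly among $L$ blocks. Call $\alpha\in\Gamma_d$ balanced if its degree in each block is within $d^{2/3}$ of $|\alpha|/L$. Each of these degrees has variance at most $2d/L$, so $\alpha$ is balanced with probability at least $1-2d^{-1/3}\ge\exp(-4d^{-1/3})$. Fix a partition for which the balanced indices carry at least this proportion of $\sum_{\Gamma_d}|c_\alpha|^{\tilde q}$. Let $a_\alpha=c_\alpha$ for balanced $\alpha$, and $a_\alpha=0$ otherwise.

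H\"older's inequality for mixed norms and Minkowski's inequality give Blei's estimate
\[
\|a\|_{\ell^{\tilde q}}\le(X_1\cdots X_L)^{1/L},\qquad X_i=\Bigl(\sum_\beta\Bigl(\sum_\gamma|a_{\beta+\gamma}|^2\Bigr)^{q/2}\Bigr)^{1/q},
\]
where $\gamma$ is supported in the $i$th block and $\beta$ outside it. Only terms with $\beta\in\Gamma_{d'}$ and $|\gamma|\le d''=d/L+d^{2/3}$ occur. Write $f=\sum_\beta z^\beta f_\beta$, where $f_\beta$ depends on the variables in the $i$th block. By \eqref{weissler}, and by the definition of $B(d',t)$ applied with those variables fixed,
\[
X_i\le(1+2t)^{d''/2}\Bigl(\int\sum_{\beta\in\Gamma_{d'}}|f_\beta|^q\Bigr)^{1/q}\le e^{td''}B(d',t).
\]
The lemma follows, since $td''\le d''/(2\theta d)\le1/(2(L-1))+d^{-1/3}$.
\end{proof}

\begin{proof}[Proof of \eqref{middle}]
Fix $L$. Put $d_0=m$ and $d_{i+1}=d_i'$, and stop at the first index $T$ with $d_T\le M$. If $M=M(L)$ is large enough, then the $d_i$ decrease geometrically and $\sum_{i<T}d_i^{-1/3}\le1/L$. Consequently $1\le d_T\le e^{2/L}\theta^Tm$. It follows that $T\le L\log m+2$, and that $t=\theta^T/(2d_T)$ satisfies $t\ge(1-2/L)/(2m)$. Applying Lemma~\ref{reduce} $T$ times, starting from $B(d_T,1/(2d_T))$, we get
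\[
B(m,t)\le C(L)\,m^{L/(2L-2)}.
\]

Let $P$ be $m$-homogeneous with $\|P\|_\infty\le1$. Since $n>m^2$, at most $nN_{m-3}\le N_{m-1}$ indices of degree $m$ lie outside $\Gamma_m$ (there are none if $m=2$). Using H\"older's inequality and $(n/m)^m\le N_m\le(2n/m)N_{m-1}$, we obtain
\[
\lone{P}\le\sqrt{N_{m-1}}+N_m^{1/2-t}B(m,t)\le C(L)\,n^{1/L}m^{L/(2L-2)}\sqrt{N_{m-1}}.
\]
As $n<m^5$, this gives \eqref{middle} when $L$ is large enough.
\end{proof}

\section{Proof of Theorem~\ref{bohr}}

We first determine, up to a constant factor, how large the majorant series can be.

\begin{theorem}\label{majorant}
For every $\eps>0$ there are positive constants $c$, $C$, and $n_0$ such that the following holds for $n\ge n_0$ and $n^{-1/2}\le r\le n^{-2/5-\eps}$. Every polynomial $f$ in $n$ variables with $\|f\|_\infty\le1$ satisfies
\[
\sum_{m\ge1}r^m\lone{f_m}\le C\bigl(1-|f(0)|^2\bigr)\,r\,e^{nr^2/2},
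\]
and for some such $f$ the sum on the left is at least $c\,r\,e^{nr^2/2}$.
\end{theorem}

\begin{proof}
Put $\lambda=nr^2$, so that $1\le\lambda\le n^{1/5-2\eps}$. For the lower bound, take $F$ from Lemma~\ref{example}. If $\lambda+1\le m\le\lambda+1+\sqrt\lambda$, then $\beta_m\ge c/\sqrt\lambda$ by Stirling's formula, and $\rho^{m-n}\ge\frac12e^{\lambda/2}$. Since $\lambda\eta\to0$, summing over these $m$ gives the desired estimate.

For the upper bound, put $\Delta=1-|f(0)|^2$. We use two standard consequences of the Schwarz lemma. The first is Wiener's inequality $\|f_m\|_\infty\le\Delta$ for $m\ge1$ (see \cite{BK}). The second is
\begin{equation}\label{pick}
\sum_j(1-|w_j|^2)\,|\partial_jf(w)|\le1-|f(w)|^2\qquad(w\in\D^n),
\end{equation}
which is the case $m=1$ of the first after an automorphism of $\D^n$.

Let $t=e^{-1/\lambda}$ and $d=\lceil4\lambda\log n\rceil$. Then $d^{5+\eps}\le n$ for large $n$. Let $g^j$ be the part of degree at most $d$ of the polynomial $z\mapsto(\partial_jf)(tz)$. By the inequalities of Wiener and Bernstein, the $l$-homogeneous part of the latter polynomial is bounded by $(l+1)t^l\Delta$. Hence $\|g^j\|_\infty\le C\lambda^2\Delta$, and the discarded part is bounded by $C\lambda^2t^{d/2}\Delta\le C\lambda^2n^{-2}\Delta$. Integrating \eqref{pick} over $w\in t\T^n$, we conclude that
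\[
\sum_j\bigl(\|g^j\|_1+n^{-2}\|g^j\|_\infty\bigr)\le\frac\Delta{1-t^2}+\frac{C\lambda^2\Delta}n\le C\lambda\Delta.
\]

For $l\le d$ we have $\sum_j\lone{g^j_l}=(l+1)t^l\lone{f_{l+1}}$. The Cauchy--Schwarz inequality and Lemma~\ref{key}, with $p=1$ and $\kappa=2$, therefore give
\[
\sum_{l\le d}r^{l+1}\lone{f_{l+1}}=r\sum_j\sum_{l\le d}\frac{(r/t)^l}{l+1}\lone{g^j_l}
\le Cr\lambda\Delta\Bigl(\sum_{l\le d}\frac{N_l(r/t)^{2l}}{(l+1)^2}\Bigr)^{1/2}.
\]
Put $x=\lambda/t^2$, so that $\lambda\le x\le\lambda+e^2$. By \eqref{count}, the last sum is at most
\[
C\sum_{l\ge0}\frac{x^l}{(l+2)!}\le\frac{Ce^\lambda}{\lambda^2}.
\]
Thus the degrees $m\le d+1$ contribute at most $C\Delta\,re^{\lambda/2}$.

For the higher degrees, note that $N_m(2r)^{2m}\le(1-4r^2)^{-n}\le e^{8\lambda}$. Hence, for large $n$,
\[
\sum_{m>d}r^m\lone{f_m}\le\Delta\sum_{m>d}r^m\sqrt{N_m}\le2^{-d}e^{4\lambda}\Delta\le\frac\Delta n\le r\Delta.\qedhere
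\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bohr}]
Fix a real number $a$ and define $r$ by $nr^2=\log n-\log\log n+a$. For large $n$, Theorem~\ref{majorant} applies with $\eps=1/20$, and $re^{nr^2/2}\to e^{a/2}$. If $Ce^{a/2}<1/2$, then every $f=\sum c_\alpha z^\alpha$ with $\|f\|_\infty\le1$ satisfies
\[
\sum_\alpha|c_\alpha|r^{|\alpha|}\le|c_0|+\tfrac12(1-|c_0|^2)\le1,
\]
so that $K_n\ge r$ for large $n$. If instead $ce^{a/2}>1$, then the same sum exceeds $1$ for some such $f$, so that $K_n<r$ for large $n$.
\end{proof}

The proof also shows where the factor $m^{1/4}$ in \eqref{lower} comes from. The polynomial $F$ is extremal in Theorem~\ref{majorant} up to a constant, but it is spread over about $\sqrt m$ degrees near $m=nr^2$, and \eqref{lower} uses only one of them. Whether a homogeneous polynomial can attain the bound \eqref{upper} remains open.

\end{document}
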